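\documentclass[12pt]{article}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}{Problem}
\renewcommand{\theproblem}{\Alph{problem}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{A short proof of the optimal linear response formula for Markov Hilbert--Schmidt operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Antown, Froyland and Galatolo that identifies the unique unit perturbation of a stochastic $L^2$ kernel producing the fastest growth in the expectation of an observable.
A single application of the Fredholm alternative supplies the invariant density, its response, and a solution of Poisson's equation.
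The optimal perturbation is then obtained by subtracting a mean on each fibre, and its boundedness is read off from Poisson's equation.
The proof needs neither the mixing assumption nor the $L^1$ compactness assumption of the original theorem, and it gives the exact condition for uniqueness.
The companion formulae for the mixing rate and for maps with additive noise follow in a few lines.
\end{abstract}

\noindent[{\bf MSC2020}]: 37H30, 47A55, 49N05

\section{Introduction}

The long-run average of an observable along a random dynamical system is its integral against a fixed point of the transfer operator.
Linear response theory computes the derivative of this average along a given perturbation.
The \emph{optimal response} problem asks which perturbation of unit size makes the derivative largest.

For finite Markov chains this problem was solved by Antown, Dragi\v{c}evi\'c and Froyland \cite{ADF}.
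Antown, Froyland and Galatolo \cite{AFG} solved it for transfer operators
\[
L_0f(x)=\int_0^1 k_0(x,y)f(y)\,dy
\]
with a stochastic kernel $k_0\in L^2([0,1]^2)$.
Their main result, Theorem 5.4 of \cite{AFG}, gives the optimal kernel perturbation in closed form, together with its uniqueness and a criterion for its boundedness.
The proof there has five stages:
\begin{enumerate}
\item a spectral gap argument constructs the resolvent;
\item the closed range and inverse mapping theorems construct the adjoint resolvent;
\item Lagrange multipliers and second-order sufficient conditions verify the formula;
\item a separate theory of optimisation on strictly convex sets gives uniqueness;
\item the first two stages are repeated on $L^1$ and $L^\infty$ to obtain boundedness.
\end{enumerate}

Later work treats expanding circle maps \cite{FG}, stochastic differential equations \cite{DGJ,DFGJN}, hyperbolic systems \cite{GN,FP} and data-driven models \cite{FGP}.
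The closest simplification we know is that of Galatolo and Ni \cite{GN}; see also Froyland and Phalempin \cite{FP}.
They observe that the optimiser on a Hilbert ball is the normalised Riesz representative of the response functional, and they describe it by its Fourier coefficients.
We use the same observation.
It removes the multipliers, but it does not construct the response, give the representative in closed form, or show that it is bounded.

In the present paper these remaining tasks all reduce to inverting one operator,
\[
Af=f-L_0f+\Big(\int f\,dm\Big)\one .
\]
The invariant density is $f_0=A^{-1}\one$, the resolvent is a restriction of $A^{-1}$, and $u=(A^{-1})^*c$ solves Poisson's equation for the observable $c$.
The Riesz representative is $u(x)f_0(y)$ with its mean removed on each fibre.
If $k_0$ and $c$ are bounded, then so is $u$, because $u=L_0^*u+c-\text{const}$.
Thus no spectral gap, convexity theory or operator theory on $L^1$ is needed.

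The devices themselves are classical.
The operator $A$ is the analogue of the generalised fundamental matrix of Kemeny \cite{Ke} and Hunter \cite{Hu}.
Perturbation identities such as \eqref{exact} below go back to Schweitzer \cite{Sc}, and Poisson's equation is a standard tool in the perturbation theory of Markov chains \cite{GM}.
The optimal formulae are those of \cite{AFG}; our contribution is the shorter route to them and the weaker hypotheses it allows.

Section \ref{s2} inverts $A$ and recovers the linear response theorem \cite[Theorem 2.2]{AFG}.
Section \ref{s3} writes the response as an inner product of kernels.
Section \ref{s4} proves the main result (Theorem \ref{main}) and its analogue for the mixing rate, and Section \ref{s5} treats perturbations of maps.
The complete proof of the main result consists of Lemma \ref{inv}, equations \eqref{smooth} and \eqref{grad}, Lemma \ref{proj}, and the few lines following Theorem \ref{main}.
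No result of \cite{AFG} is used; its statements are numbered as in the arXiv version.

\section{Response of compact operators that preserve the integral}\label{s2}

Let $m$ be Lebesgue measure on $[0,1]$, let $L^p=L^p([0,1],\mathbb R)$, and let $V=\{f\in L^2:\int f\,dm=0\}$.
We write $\ip{\cdot}{\cdot}$ and $\|\cdot\|_p$ for the inner product and norms on both the interval and the square.
An operator $L$ on $L^2$ \emph{preserves the integral} if $\int Lf\,dm=\int f\,dm$ for all $f$; equivalently, $L^*\one=\one$.
Consider the following two conditions on such an operator.
\begin{itemize}
\item[(A0)] If $g\in V$ and $Lg=g$, then $g=0$.
\item[(A1)] If $g\in V$, then $\|L^ng\|_2\to0$.
\end{itemize}
The mixing condition (A1) is the one assumed in \cite{AFG}, and it clearly implies (A0).

We use the Fredholm alternative in the following form: \emph{if $K$ is a compact operator on a Hilbert space and $\Id-K$ is injective, then $\Id-K$ has a bounded inverse} \cite[Theorem 6.6 and Corollary 2.7]{Br}.

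\subsection{The fixed point, the resolvent and Poisson's equation}

\begin{lemma}\label{inv}
Let $L:L^2\to L^2$ be compact, preserve the integral and satisfy (A0).
Then $Af:=f-Lf+(\int f\,dm)\one$ has a bounded inverse on $L^2$, and the following hold.
\begin{itemize}
\item[(a)] $f_0:=A^{-1}\one$ is the unique fixed point of $L$ with integral $1$.
\item[(b)] $\Id-L:V\to V$ has the bounded inverse $A^{-1}|_V$.
\item[(c)] For each $c\in L^2$, Poisson's equation
\begin{equation}\label{poisson}
u=L^*u+c-\ip{c}{f_0}\one
\end{equation}
has a solution $u\in L^2$, unique up to an additive constant, and
\begin{equation}\label{dual}
\ip{c}{(\Id-L)^{-1}g}=\ip{u}{g}\qquad\text{for all }g\in V.
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
Since $\int Af\,dm=\int f\,dm$, the equation $Af=g$ is equivalent to the pair
\[
\int f\,dm=\int g\,dm,\qquad f-Lf=g-\Big(\int g\,dm\Big)\one .
\]
Taking $g=0$ shows that $A$ is injective, by (A0).
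As $\Id-A$ is compact, $A$ has a bounded inverse.
Taking $g=\one$ gives (a), and taking $g\in V$ gives (b).

For (c), put $u=(A^{-1})^*c$.
Then $c=A^*u=u-L^*u+\ip{u}{\one}\one$ and $\ip{u}{\one}=\ip{c}{A^{-1}\one}=\ip{c}{f_0}$, which is \eqref{poisson}.
Any solution of \eqref{poisson} satisfies $\ip{c}{f}=\ip{u}{(\Id-L)f}$ for $f\in V$.
This is \eqref{dual}, and it determines $u$ up to an element of $V^\perp=\mathbb R\one$.
\end{proof}

Since $L^*\one=\one$, any constant may be added to $u$.
When $c\perp f_0$, the solution with $u\perp f_0$ is the function written $(\Id-L^*)^{-1}c$ in \cite{AFG}.

\subsection{Differentiability of the fixed point}

The next theorem contains \cite[Theorem 2.2]{AFG}.
Part (III) explains why the objective of Section \ref{s4} is a derivative.
Parts (I) and (II) are included for completeness and are not used later.

\begin{theorem}\label{lr}
Let $L_\delta$, $0\le\delta<\bar\delta$, be compact operators on $L^2$ that preserve the integral.
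\begin{itemize}
\item[(I)] Each $L_\delta$ has a nonzero fixed point.
\item[(II)] If $L_0$ satisfies (A1), it has a unique fixed point $f_0$ of integral $1$, and $\|L_0^n|_V\|$ decays exponentially.
\item[(III)] Suppose that $L_0$ satisfies (A0), that $\|L_\delta-L_0\|\to0$, and that $\delta^{-1}(L_\delta-L_0)f_0\to\hat f\in V$ as $\delta\to0$.
Then $(\Id-L_0)^{-1}$ is bounded on $V$, each $L_\delta$ with $\delta$ small has a unique fixed point $f_\delta$ of integral $1$, and $\delta^{-1}(f_\delta-f_0)\to(\Id-L_0)^{-1}\hat f$ in $L^2$.
\end{itemize}
\end{theorem}

\begin{proof}
(I) Either (A0) fails, which provides a nonzero fixed point, or Lemma \ref{inv}(a) provides one.

(II) The first claim is Lemma \ref{inv}(a).
By the uniform boundedness principle the operators $L_0^n|_V$ are equicontinuous, so they tend to $0$ uniformly on relatively compact subsets of $V$.
The image under $L_0$ of the unit ball of $V$ is such a set.
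Hence $\|L_0^{n+1}|_V\|\to0$, and submultiplicativity makes the decay exponential.

(III) Let $A_\delta$ be the operator $A$ built from $L_\delta$.
Since $A_0-A_\delta=L_\delta-L_0\to0$, the Neumann series shows that $A_\delta$ is invertible for small $\delta$ and that $A_\delta^{-1}\to A_0^{-1}$ in norm.
Injectivity of $A_\delta$ gives (A0) for $L_\delta$, so Lemma \ref{inv} applies.
From $A_\delta f_\delta=\one=A_0f_0$ we obtain
\begin{equation}\label{exact}
f_\delta-f_0=A_\delta^{-1}(L_\delta-L_0)f_0 .
\end{equation}
Divide by $\delta$, let $\delta\to0$, and use Lemma \ref{inv}(b).
\end{proof}

\section{Application to square-integrable kernels}\label{s3}

A kernel $k\in L^2([0,1]^2)$ defines a compact operator $f\mapsto\int k(\cdot,y)f(y)\,dy$ on $L^2$, of norm at most $\|k\|_2$ \cite[Theorems VI.22 and VI.23]{RS}.
Its adjoint has the transposed kernel.
From now on $k_0\in L^2([0,1]^2)$ is \emph{stochastic}, meaning that $k_0\ge0$ and $\int k_0(x,y)\,dx=1$ for a.e.\ $y$.
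Its operator $L_0$ then preserves the integral.
We assume that $L_0$ satisfies (A0), and we take $f_0$ and $u$ from Lemma \ref{inv}.
If $k_0$ is bounded, then directly from the integrals,
\begin{equation}\label{smooth}
\|L_0f\|_\infty\le\|k_0\|_\infty\|f\|_1,\qquad \|L_0^*f\|_\infty\le\|k_0\|_\infty\|f\|_1 .
\end{equation}

Let $V_{\ker}$ be the closed subspace of kernels $h\in L^2([0,1]^2)$ with $\int h(x,y)\,dx=0$ for a.e.\ $y$.
For $h\in V_{\ker}$ the function $\int h(\cdot,y)f_0(y)\,dy$ lies in $V$ by Fubini's theorem, so we may define
\[
R(h)=(\Id-L_0)^{-1}\int h(\cdot,y)f_0(y)\,dy .
\]
If $k_\delta=k_0+\delta h+o(\delta)$ in $L^2([0,1]^2)$ and each $k_\delta$ is stochastic, then $h\in V_{\ker}$, and Theorem \ref{lr}(III) gives $\delta^{-1}(f_\delta-f_0)\to R(h)$.
The derivative of the expectation $\int cf_\delta\,dm$ is therefore $\ip{c}{R(h)}$.
By \eqref{dual},
\begin{equation}\label{grad}
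\ip{c}{R(h)}=\iint u(x)f_0(y)\,h(x,y)\,dx\,dy\qquad\text{for all }h\in V_{\ker}.
\end{equation}

\section{Formulae for the optimal kernel perturbations}\label{s4}

As in \cite{AFG}, the kernel may be perturbed only where it is at least a given level $l>0$.
Put
\begin{gather*}
F=\{(x,y):k_0(x,y)\ge l\},\qquad F^y=\{x:(x,y)\in F\},\\
H=\{h\in V_{\ker}:h=0\text{ a.e.\ outside }F\}.
\end{gather*}
For $G\in L^2([0,1]^2)$, let $G_F(y)$ be the mean of $G(\cdot,y)$ over $F^y$, taken to be $0$ if $m(F^y)=0$.
Define
\[
\Pi G(x,y)=\one_F(x,y)\big(G(x,y)-G_F(y)\big).
\]
Clearly $\|\Pi G\|_\infty\le2\|G\|_\infty$.
Also, $\Pi G=0$ exactly when $G(\cdot,y)$ is a.e.\ constant on $F^y$ for a.e.\ $y$.

\begin{lemma}\label{proj}
We have $\Pi G\in H$, and $\ip{G}{h}=\ip{\Pi G}{h}$ for all $h\in H$.
If $\Pi G\ne0$, then $\Pi G/\|\Pi G\|_2$ is the unique maximiser of $\ip{G}{h}$ on the unit sphere of $H$, and also on its unit ball.
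\end{lemma}

\begin{proof}
The function $G_F$ is measurable by Fubini's theorem.
Subtracting the mean on $F^y$ makes the integral over $F^y$ zero and does not increase the integral of the square.
Hence $\Pi G\in H$.
For $h\in H$ and a.e.\ $y$,
\[
\int(G-\Pi G)(x,y)\,h(x,y)\,dx=G_F(y)\int h(x,y)\,dx=0 ,
\]
so $\ip{G}{h}=\ip{\Pi G}{h}$.
The last claim is the Cauchy--Schwarz inequality with its case of equality.
\end{proof}

\subsection{Maximal growth of an expectation}

\begin{problem}\label{pA}
Given $c\in L^2$, maximise $\ip{c}{R(h)}$ over $h\in H$ with $\|h\|_2=1$.
\end{problem}

\begin{theorem}\label{main}
Let $k_0\in L^2([0,1]^2)$ be a stochastic kernel whose operator satisfies (A0).
Let $c\in L^2$, and let $u$ solve \eqref{poisson}.
Suppose that
\begin{itemize}
\item[(N)] for all $y$ in some set of positive measure, $f_0(y)\ne0$ and $u$ is not a.e.\ constant on $F^y$.
\end{itemize}
Then Problem \ref{pA} has the unique solution
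\begin{equation}\label{opt}
\dot k(x,y)=
\begin{cases}
\dfrac{f_0(y)}{\alpha}\left(u(x)-\dfrac1{m(F^y)}\displaystyle\int_{F^y}u(z)\,dz\right)&(x,y)\in F,\\[2ex]
0&\text{otherwise},
\end{cases}
\end{equation}
where $\alpha>0$ makes $\|\dot k\|_2=1$.
The maximum value is $\alpha$.
If $k_0$ and $c$ are essentially bounded, then so is $\dot k$.
If (N) fails, the objective vanishes on $H$.
\end{theorem}

\begin{proof}
Put $G(x,y)=u(x)f_0(y)$.
By \eqref{grad} and Lemma \ref{proj}, the objective equals $\ip{G}{h}=\ip{\Pi G}{h}$ on $H$.
Condition (N) says precisely that $\alpha:=\|\Pi G\|_2>0$.
If it fails, the objective vanishes.
If it holds, the unique maximiser is $\Pi G/\alpha$, which is \eqref{opt}, and the maximum is $\alpha$.

Now let $k_0$ and $c$ be bounded.
By \eqref{smooth}, the functions $f_0=L_0f_0$ and $u=L_0^*u+c-\ip{c}{f_0}\one$ are bounded.
Hence $\|\dot k\|_\infty\le2\|u\|_\infty\|f_0\|_\infty/\alpha<\infty$.
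\end{proof}

\begin{remark}
Theorem \ref{main} contains all of \cite[Theorem 5.4]{AFG}.
That theorem assumes (A1), takes $c\perp f_0$ and $u=(\Id-L_0^*)^{-1}c$, and requires
\[
f_0(y)>0,\qquad \int_{F^y}u^+\,dm>0,\qquad \int_{F^y}u^-\,dm>0
\]
for a set of $y$ of positive measure.
These hypotheses imply (A0) and (N).
For boundedness it assumes that $k_0$ and $c$ are bounded and, in addition, that $L_0$ is compact on $L^1$.
\end{remark}

\begin{remark}
Mixing and $L^1$ compactness are real restrictions.
The kernel equal to $2$ when $x$ and $y$ lie in opposite halves of $[0,1]$, and $0$ otherwise, satisfies (A0).
It has the eigenvalue $-1$, so it fails (A1).

Next, let $r_n$ be the Rademacher functions, and put $k_0(x,y)=1+\frac12r_n(x)$ for $y\in I_n:=(2^{-n},2^{-n+1}]$, $n\ge1$.
This bounded stochastic kernel satisfies (A1), since $\|L_0|_V\|\le\|k_0-1\|_2=\frac12$.
However, the functions $L_0(2^n\one_{I_n})=1+\frac12r_n$ are at mutual $L^1$ distance $\frac12$, so $L_0$ is not compact on $L^1$.
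\end{remark}

\subsection{Maximal growth of the mixing rate}

Extend $L_0$ and $L_0^*$ linearly to complex functions, and let $\lambda_0$ be an eigenvalue of $L_0$.
Let $a$ and $b$ be eigenfunctions of $L_0^*$ and $L_0$ respectively, each with eigenvalue $\lambda_0$ or $\overline{\lambda_0}$.
Put
\begin{equation}\label{E}
E(x,y)=\Re\big(\overline{\lambda_0}\,a(x)\,b(y)\big).
\end{equation}
The function $E$ of \cite{AFG} is the case $a=\hat e$, $b=\bar e$ in the notation used there.
If $k_0$ is bounded, then so is $E$.
Indeed, either $\lambda_0=0$ and $E=0$, or \eqref{smooth} applied to the eigenvalue equations shows that $a$ and $b$ are bounded.

\begin{problem}\label{pB}
Minimise $\ip{E}{h}$ over $h\in H$ with $\|h\|_2=1$.
\end{problem}

\begin{theorem}\label{mix}
Suppose that, for all $y$ in some set of positive measure, $E(\cdot,y)$ is not a.e.\ constant on $F^y$.
Then Problem \ref{pB} has the unique solution
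\[
\dot k(x,y)=\frac{\one_F(x,y)}{\alpha}\left(\frac1{m(F^y)}\int_{F^y}E(z,y)\,dz-E(x,y)\right),
\]
where $\alpha>0$ makes $\|\dot k\|_2=1$.
If $k_0$ is essentially bounded, then so is $\dot k$.
\end{theorem}

\begin{proof}
Apply Lemma \ref{proj} with $G=-E$, and use $\|\Pi G\|_\infty\le2\|E\|_\infty$.
\end{proof}

This contains \cite[Theorem 5.6]{AFG}, which requires $E(\cdot,y)$ to take both signs on $F^y$.

\begin{remark}
Problem \ref{pB} is motivated as follows.
Suppose that $\lambda_0\neq0$ is algebraically simple, that $a$ and $b$ both have eigenvalue $\lambda_0$, and that $\int ab\,dm=1$.
The classical first-order formula \cite{Ka} for the eigenvalue $\lambda_\delta$ of $k_0+\delta h$ is $\dot\lambda=\iint h(x,y)a(x)b(y)\,dx\,dy$.
Hence $\log|\lambda_\delta|$ has derivative $\ip{E}{h}/|\lambda_0|^2$ at $\delta=0$.
We do not reprove this formula, and no proof here uses it.
The freedom in \eqref{E} makes our statements valid for either convention on conjugating eigenfunctions.
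\end{remark}

\section{Formulae for the optimal map perturbations}\label{s5}

Let $T_0:[0,1]\to[0,1]$ be Borel measurable, and let $\rho$ be a Lipschitz probability density on $\mathbb R$ supported in $[-1,1]$.
Reflection at the endpoints of $[0,1]$ acts on densities by
\[
P\varphi(x)=\sum_{i\in2\mathbb Z}\big(\varphi(i+x)+\varphi(i-x)\big),\qquad x\in[0,1].
\]
We have $\int_0^1P\varphi=\int_{\mathbb R}\varphi$.
If $\varphi$ is supported in an interval of length $2$, at most four terms of the sum are nonzero.
Define
\[
k_0(x,y)=P[\rho(\cdot-T_0(y))](x),\qquad \mathcal P(x,y)=P[\rho'(\cdot-T_0(y))](x).
\]
Both functions are bounded, $k_0$ is stochastic, and $\int\mathcal P(x,y)\,dx=\int_{\mathbb R}\rho'=0$.
The kernel $k_0$ describes the map $T_0$ with additive noise $\rho$ and reflecting boundaries.
Perturbing $T_0$ in a direction $s\in L^2$ perturbs $k_0$ in the direction
\[
h_s(x,y)=-\mathcal P(x,y)s(y),\qquad h_s\in V_{\ker};
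\]
see Appendix \ref{app}.
Fix $\ell\ge0$, put $\widetilde F=\{y:\ell\le T_0(y)\le1-\ell\}$, and let $S$ be the space of $s\in L^2$ that vanish a.e.\ outside $\widetilde F$.

\begin{problem}\label{pC}
Given $c\in L^2$, maximise $\ip{c}{R(h_s)}$ over $s\in S$ with $\|s\|_2=1$.
\end{problem}

\begin{problem}\label{pD}
Minimise $\ip{E}{h_s}$ over $s\in S$ with $\|s\|_2=1$.
\end{problem}

\begin{theorem}\label{maps}
Suppose that $L_0$ satisfies (A0).
For Problems \ref{pC} and \ref{pD} respectively, put
\[
g(y)=-\one_{\widetilde F}(y)f_0(y)\int\mathcal P(x,y)u(x)\,dx
\quad\text{and}\quad
g(y)=\one_{\widetilde F}(y)\int\mathcal P(x,y)E(x,y)\,dx .
\]
In each case $g\in L^\infty$.
If $g\ne0$, the problem has the unique solution $\dot T=g/\|g\|_2$.
\end{theorem}

\begin{proof}
The functions $\mathcal P$, $f_0$ and $E$ are bounded and $u$ is integrable, so $g$ is bounded and lies in $S$.
By \eqref{grad} and Fubini's theorem, each problem asks to maximise $\ip{g}{s}$ on the unit sphere of $S$.
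The Cauchy--Schwarz inequality and its case of equality finish the proof.
\end{proof}

The nondegeneracy hypotheses of \cite[Theorems 7.4 and 7.7]{AFG} make the corresponding $g$ nonzero on a set of positive measure.
Theorem \ref{maps} therefore contains both results.

\appendix
\section{The kernel derivative of a map perturbation}\label{app}

\begin{lemma}
Let $T_\delta=T_0+\delta s+t_\delta$, with $s\in L^2$ and $\|t_\delta\|_2=o(\delta)$, and let $k_\delta$ be the kernel built from $T_\delta$ and $\rho$.
Then $\|k_\delta-k_0-\delta h_s\|_2=o(\delta)$.
\end{lemma}

\begin{proof}
For $t\in\mathbb R$ put $\kappa(x,t)=P[\rho(\cdot-t)](x)$, so that $k_\delta(x,y)=\kappa(x,T_\delta(y))$.
At most eight terms contribute to $\kappa(x,t)-\kappa(x,t')$, so $\kappa$ is Lipschitz in $t$ with constant $C=8\,\mathrm{Lip}(\rho)$.
Replacing $T_\delta$ by $T_0+\delta s$ therefore changes $k_\delta$ by at most $C\|t_\delta\|_2=o(\delta)$ in $L^2([0,1]^2)$.
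Since $\rho$ is differentiable almost everywhere and the sum defining $\kappa$ is locally finite,
\[
\frac{\kappa(x,T_0(y)+\delta s(y))-\kappa(x,T_0(y))}{\delta}\longrightarrow h_s(x,y)
\qquad\text{for a.e.\ }(x,y).
\]
The quotient is bounded in absolute value by $C|s(y)|$, so it converges in $L^2([0,1]^2)$ by dominated convergence.
\end{proof}

\end{document}
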